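\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\kk}{\mathfrak k}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\dd}{\mathrm d}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\WF}{\mathrm{WF}}

\title[Unique continuation for $G$-structures]{On unique continuation for symmetries of $G$-structures of infinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

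\begin{document}

\begin{abstract}
We study the linear groups $G$ for which the automorphisms and the infinitesimal automorphisms of every smooth $G$-structure are determined by their restriction to an open set, a question raised by Herrera, Javaloyes and Piccione. A necessary condition is that the Lie algebra of $G$ be \emph{elliptic}, i.e., contain no matrix of rank one. We prove that this condition is sufficient in dimension $n\le6$, and that it is not sufficient in any dimension $n\ge7$, even on a torus. In all dimensions it is sufficient for reductive groups and, more generally, when the largest ideal of nilpotent matrices has finite type. In that case a symmetry is determined by its infinite jet at one point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An isometry of a connected semi-Riemannian manifold is determined by its germ at one point, and so is a biholomorphism of a connected complex manifold. This unique continuation property is what makes it possible to continue local symmetries along paths. It underlies the extension theorems of Nomizu \cite{Nom} for Killing fields and of Amores \cite{Amo} for fields preserving a $G$-structure of finite type. Herrera, Javaloyes and Piccione \cite{HJP} proved a monodromy theorem for every sheaf of vector fields with this property. They showed that the property holds for the infinitesimal symmetries, or \emph{$G$-fields}, of a smooth $G$-structure of finite type, and that it can fail for real-analytic structures of infinite type. They then asked for which $G$-structures of infinite type it holds \cite[Remark~4.6]{HJP}. This paper is devoted to that question, both for $G$-fields and for local automorphisms.

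There is a natural candidate for the answer. The Lie algebra $\g$ of $G\subset\GL(n,\R)$ is called \emph{elliptic} if it contains no matrix of rank one. When $\g$ is not elliptic, unique continuation already fails for the flat structure (Proposition~\ref{necessary}). When it is, the $G$-fields solve an overdetermined elliptic system, and a theorem of Ochiai \cite{Och} (see also \cite[Chapter~I]{Kob}) says that the automorphisms of a $G$-structure on a compact manifold form a Lie group. However, elliptic equations with smooth coefficients need not have unique continuation. The classical positive results restrict the complex characteristics: these are simple in the theorem of Calder\'on \cite{Cal}, double in those of Mizohata \cite{Miz} and H\"ormander \cite{Hor}, and triple in that of Watanabe \cite{Wat}, the multiple roots being subject to regularity assumptions. Without such restrictions there are counterexamples, due to Cohen \cite{Coh} and Pli\'s \cite{Pli}. The problem is therefore to find out how far the Lie algebra structure of $\g$ controls the characteristics.
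\smallskip

Our main results are the following.
\begin{itemize}
\item If $n\le6$, then every smooth $G$-structure has the unique continuation property if and only if $\g$ is elliptic (Theorem~\ref{six}).
\item For each $n\ge7$ there is a smooth $G$-structure on the $n$-torus, with $\g$ elliptic, that has a non-zero global $G$-field vanishing on an open set (Theorem~\ref{seven}).
\item In any dimension, assume that the largest ideal of $\g$ consisting of nilpotent matrices has finite type. This holds, for instance, if $G$ is reductive, in the sense that $\R^n$ is a completely reducible $\g$-module. Then ellipticity is again necessary and sufficient, and it implies that symmetries are determined by their infinite jet at one point (Theorem~\ref{strong}).
\end{itemize}
The last result contains the finite type case \cite[Corollary~4.5]{HJP} and the familiar case of almost complex structures. To complete the picture we show, by standard elliptic theory, that no assumption beyond ellipticity is needed in the two situations emphasized in \cite{HJP}, namely for real-analytic and for transitive structures (Propositions~\ref{analytic} and~\ref{transitive}). For the general theory of elliptic pseudo-groups, see \cite{Mal}.

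The algebraic part of the proofs is in Section~\ref{sec:algebra}. As in the work of Guillemin, Quillen and Sternberg \cite{GQS}, we study $\g$ through its complex elements of rank one. The key observation is that an exponential symmetry of the flat structure must commute with its complex conjugate, since their bracket has a real exponent. This gives an orthogonality relation (Lemma~\ref{orth}). For $n\le6$ it forces the characteristics to be at worst double and factorizable, apart from one configuration in dimension six where they are triple. In Section~\ref{sec:six} we prove a uniqueness theorem for overdetermined systems with such characteristics. It is a microlocal version of the theorems of Mizohata, H\"ormander and Watanabe, and it also covers the non-linear equation satisfied by automorphisms.

The counterexample is in Section~\ref{sec:seven}. Encoding a linear equation in a $G$-structure is an idea of Guillemin and Sternberg \cite{GS}, who applied it to Lewy's operator, and the gluing of oscillating solutions follows the method of Cohen and Pli\'s. To reach dimension seven we need an example with only three variables and four real unknowns, whose symbol is constant in a suitable frame. We find one among perturbations of the quaternionic Cauchy--Riemann system, written in a Heisenberg frame.

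We do not classify the groups with unique continuation when $n\ge7$ and the ideal of nilpotent matrices has infinite type. For these we have only the sufficient condition of Theorem~\ref{tamethm}. By Lemma~\ref{realize}, a full classification would have to deal with the uniqueness problem for all first order elliptic systems whose symbol is constant in some frame.

\section{Symmetries of a $G$-structure}

\subsection{The unique continuation property}
Set $V=\R^n$, let $G\subset\GL(V)$ be a Lie subgroup with Lie algebra $\g$, and let $\PP$ be a $G$-structure on an $n$-dimensional manifold $M$. All objects are of class $C^\infty$. A \emph{$G$-field} is a local vector field $K$ whose flow preserves $\PP$. If $\theta$ is the coframe dual to a local section $X=(X_1,\dots,X_n)$ of $\PP$, this means that
\begin{equation}\label{Gfield}
\mathcal L_K\theta=Y\theta\quad\text{for a function $Y$ with values in $\g$.}
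\end{equation}
The $G$-fields form a sheaf of Lie algebras.

\begin{defi}
We say that $\PP$ has the \emph{unique continuation property} if, for every connected open set $U\subset M$:
\begin{enumerate}[(i)]
\item a $G$-field on $U$ that vanishes on a non-empty open subset is zero;
\item a local automorphism $\Phi:U\to M$ of $\PP$ that is the identity on a non-empty open subset is the identity.
\end{enumerate}
We speak of the \emph{strong} unique continuation property if the same conclusions hold whenever the field, or $\Phi-\mathrm{id}$, vanishes to infinite order at one point.
\end{defi}

\subsection{Elliptic Lie algebras}
For $\zeta\in V_\CC^*$ define
\[
\sigma(\zeta):V_\CC\longrightarrow\End(V_\CC)/\g_\CC,\qquad \sigma(\zeta)v=[v\otimes\zeta],
\]
and let $\Xi=\{\zeta\ne0:\ker\sigma(\zeta)\ne0\}$ be the set of \emph{characteristic covectors}. It is a complex cone, invariant under conjugation. The algebra $\g$ is elliptic if and only if $\Xi$ has no real points. In that case $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$ are linearly independent for all $\zeta\in\Xi$.

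\begin{prop}\label{necessary}
If $\g$ is not elliptic, then unique continuation fails for the $G$-fields of the flat $G$-structure on $V$.
\end{prop}
\begin{proof}
If $0\neq v\otimes\xi\in\g$, then $\psi(\xi(x))v$ is a $G$-field for every $\psi\in C_c^\infty(\R)$.
\end{proof}

\subsection{The equation satisfied by a symmetry}
If $f$ is a scalar or matrix valued polynomial on $V_\CC^*$, we write $f(X)$ for the differential operator obtained by substituting $X_j$ for $\zeta_j$, in some fixed order. For the constant frame we write $f(\partial)$. Thus $\sigma(X)u$ is the class of the matrix $(X_ju^i)$ modulo $\g$.

\begin{lemma}\label{equationlemma}
Take a local section $X$ of $\PP$ and coordinates centered at $p\in M$. Define a $V$-valued function $u$ either by $K=\sum u^iX_i$, where $K$ is a $G$-field, or by $\Phi(x)=x+\sum u^i(x)X_i(x)$, where $\Phi$ is a local automorphism with $\Phi(p)=p$ and $\dd\Phi_p=\mathrm{Id}$. Then, near $p$,
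\begin{equation}\label{main}
\sigma(X)u=Bu+Q(\dd u,\dd u),
\end{equation}
where $B(x)$ is linear, $Q(x)$ is bilinear, and both are smooth in $x$. (They may depend on the symmetry.)
\end{lemma}
\begin{proof}
For $K$ this is \eqref{Gfield}, with $Q=0$. The matrix of $\dd\Phi$ in the frame $X$ has the form $\gamma(x)=\Gamma(x,u,Z)$, where $Z=(X_ju^i)$ and $\Gamma$ is a smooth function with $\Gamma(x,0,Z)=1+Z$. Since $\gamma$ is a smooth map into $G$ and $\gamma(p)=1$, near $p$ we have
\begin{equation}\label{logeq}
\log\Gamma(x,u,Z)\in\g.
\end{equation}
By Taylor's formula, $\log\Gamma-Z$ is the sum of a term linear in $u$ and a term quadratic in $Z$, with coefficients that are smooth in $(x,u,Z)$.
\end{proof}

In each term of a derivative of order $k$ of $Q(\dd u,\dd u)$, one of the two factors carries at most $k/2+1$ derivatives. Hence, for any smooth $u$, locally
\begin{equation}\label{quadratic}
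\big|\partial^\alpha\big(Q(\dd u,\dd u)\big)\big|\le C_{\alpha,u}\sum_{|\beta|\le|\alpha|/2+1}|\partial^\beta u|.
\end{equation}

\section{Characteristic covectors of an elliptic Lie algebra}\label{sec:algebra}
This section is purely algebraic. We assume throughout that $\g$ is elliptic. By a submodule we mean a $\g_\CC$-invariant subspace.

\subsection{Exponential fields}
For $\zeta\ne0$, let $\E_\zeta$ be the space of holomorphic vector fields $u(x)=e^{\zeta(x)}P(x)$ on $V_\CC$, with $P$ polynomial, such that $\dd u(x)\in\g_\CC$ for all $x$. This space is stable under translations and under the constant derivatives $\partial_a$, $a\in V_\CC$. The top degree part of $P$ takes values in $\ker\sigma(\zeta)$, so $\E_\zeta\ne0$ if and only if $\zeta\in\Xi$. We say that a polynomial $f$ on $V_\CC^*$ \emph{kills} $\E_\zeta$ if $f(\partial)\E_\zeta=0$. Vectors $a\in V_\CC$ are regarded as linear polynomials.

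\begin{lemma}\label{duality}
Let $\zeta\neq0$, and let $f$ be a homogeneous polynomial that kills $\E_\zeta$. Then there are a homogeneous polynomial $r$ with $r(\zeta)\ne0$ and a homogeneous polynomial matrix $R$ such that $rf\,\mathrm{Id}=R\sigma$. In particular, $f$ vanishes on $\Xi$ near $\zeta$.
\end{lemma}
\begin{proof}
Let $S$ be the ring of polynomials on $V_\CC^*$ and $\mathfrak m$ the maximal ideal of $\zeta$. Let $\mathcal M$ be the quotient of $S\otimes V_\CC^*$ by the $S$-module generated by the rows of $\sigma$. The pairing $(\ell,u)\mapsto(\ell(\partial)u)(0)$ identifies the elements of $\E_\zeta$ having $\deg P<k$ with the dual of $\mathcal M/\mathfrak m^k\mathcal M$. Thus $f\mathcal M\subset\bigcap_k\mathfrak m^k\mathcal M$. By Krull's intersection theorem, $rf\mathcal M=0$ for some $r\notin\mathfrak m$. Since $\mathcal M$ is graded, $r$ can be replaced with one of its homogeneous components.
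\end{proof}

\subsection{An orthogonality relation}
For $\zeta\in\Xi$, let $W_\zeta$ be the submodule generated by the values of the fields in $\E_\zeta$. It contains $\ker\sigma(\zeta)$.

\begin{lemma}\label{orth}
Every $a\in\overline{W_\zeta}$ kills $\E_\zeta$. In particular, $\zeta$ vanishes on $\overline{W_\zeta}$.
\end{lemma}
\begin{proof}
The identity $\dd[u,u']=\partial_u(\dd u')-\partial_{u'}(\dd u)+[\dd u',\dd u]$ shows that $[\E_\eta,\E_{\bar\eta}]\subset\E_{2\operatorname{Re}\eta}=0$ for all $\eta\in\Xi$. Let $u,u'\in\E_\zeta$, $s\in\CC\setminus\{0\}$ and $g=\exp(iY)$ with $Y\in\g$, so that $\bar g=g^{-1}$. The fields
\[
x\longmapsto g\,u(sg^{-1}x),\qquad x\longmapsto\overline{g\,u'(sg^{-1}\bar x)}
\]
belong to $\E_\eta$ and $\E_{\bar\eta}$ respectively, where $\eta=s\zeta\circ g^{-1}\in\Xi$. The vanishing of their bracket at $0$ reads
\[
s\,g\,\dd u(0)\,g^{-2}\,\overline{u'(0)}=\bar s\,g^{-1}\,\overline{\dd u'(0)}\,g^2\,u(0).
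\]
Taking $s=1$ and $s=i$, we see that both sides are zero. Translating $u$ and $u'$ independently, we get
\[
\dd u(x)\exp(-2iY)\,\overline{u'(x')}=0
\]
for all $x,x'$ and all $Y\in\g$. The left side is holomorphic in $Y$, so it vanishes for all $Y\in\g_\CC$. The vectors $\exp(-2iY)\overline{u'(x')}$ with $Y\in\g_\CC$ span $\overline{W_\zeta}$, which gives the first statement. For the second, apply it to $e^\zeta v$ with $0\ne v\in\ker\sigma(\zeta)$.
\end{proof}

\subsection{The ideal of nilpotent matrices}
Let $\n\subset\g$ be the ideal of the elements that act as zero on all composition factors of $V$. It is the largest ideal of $\g$ consisting of nilpotent matrices, and it is zero if $V$ is completely reducible. The quotient $\g/\n$ is a reductive Lie algebra, and $\n_\CC$ is the corresponding ideal for the action of $\g_\CC$ on $V_\CC$.

\begin{prop}\label{harmonic}
If $\n$ has finite type, then there is a positive definite quadratic form $q$ on $V^*$ that kills $\E_\zeta$ for all $\zeta\ne0$.
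\end{prop}
\begin{proof}
The algebra $\n_\CC$ contains no element $v\otimes\zeta\neq0$, since otherwise $v\otimes\zeta^{j+1}$ would belong to its $j$-th prolongation for all $j$. Let $0\ne e=v\otimes\zeta\in\g_\CC$. For $Y\in\n_\CC$, the curve $\exp(t\operatorname{ad}Y)e=e^{tY}v\otimes\zeta e^{-tY}$ is polynomial in $t$. Its leading coefficient has rank one, and lies in $\n_\CC$ if the degree is positive. So the degree is zero, and $\n_\CC v=0$.

Let $U$ be the submodule generated by $v$; it is annihilated by $\n_\CC$. We have $\zeta|_U\ne0$, for otherwise $e$ would act as zero on $U$ and on $V_\CC/U$, and would belong to $\n_\CC$. Applying $e$, we also see that
\begin{equation}\label{contains}
\text{every submodule not contained in $\ker\zeta$ contains $U$.}
\end{equation}
A central element of $\g_\CC/\n_\CC$ commutes with $e|_U$, so it preserves $\CC v$ and acts on $U$ as a scalar. By Weyl's theorem $U$ is completely reducible, and by \eqref{contains} it is irreducible.

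The same argument in the dual representation shows that $\zeta$ generates an irreducible submodule of $V_\CC^*$. Its annihilator $U'$ is thus a maximal submodule of $V_\CC$, and it is the largest submodule contained in $\ker\zeta$. Hence $V_\CC=U\oplus U'$. By \eqref{contains}, $U'$ is the only invariant complement of $U$, and it contains every irreducible submodule other than $U$.

If $u\in\E_\zeta$, then $\dd u$ preserves this splitting. The $U'$-component of $u$ is therefore constant along $U$, and it vanishes because $\zeta|_U\ne0$. So $W_\zeta=U$, and the elements of $U'$ kill $\E_\zeta$. Lemma~\ref{orth} gives $\overline U\ne U$.

It follows that the distinct modules $U$ obtained from all choices of $e$ are linearly independent and come in conjugate pairs. Thus
\[
V_\CC=U_0\oplus U_1\oplus\overline{U}_1\oplus\dots\oplus U_l\oplus\overline{U}_l,
\]
where $U_0=\overline U_0$ is the intersection of the modules $U'$, and each $U'$ is the sum of the summands other than $U$. Let $(a_i)$ be a real basis of $U_0$, and let $(b_j)$ be a union of bases of $U_1,\dots,U_l$. Then $q=\sum a_i^2+\sum b_j\bar b_j$ is positive definite on $V^*$, and for each $U'$ every term of $q$ has a factor in $U'$.
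\end{proof}

\subsection{Lie algebras of matrices of order at most six}
\begin{defi}\label{tame}
A homogeneous polynomial $f$ is \emph{transversal} at $\zeta$ if $f(\zeta)=0$ and $\dd f_\zeta(\bar\zeta)\ne0$. A covector $\zeta\in\Xi$ is \emph{tame} if one of the following holds:
\begin{enumerate}[(a)]
\item $\E_\zeta$ is killed by a product $f_1f_2$ of two polynomials transversal at $\zeta$;
\item $\E_\zeta$ is killed by the cube of a polynomial transversal at $\zeta$, the kernel of $\sigma(\zeta)$ has dimension one, and $\Xi$ coincides with $\CC\zeta$ near $\zeta$.
\end{enumerate}
\end{defi}
Note that (a) holds if a single transversal polynomial kills $\E_\zeta$.

\begin{prop}\label{lowdim}
If $n\le6$, then every $\zeta\in\Xi$ is tame.
\end{prop}
\begin{proof}
Write $W=W_\zeta$. If $\zeta|_W\ne0$, there is $a\in\overline W$ with $\bar\zeta(a)\ne0$. By Lemma~\ref{orth}, $a$ is transversal at $\zeta$ and kills $\E_\zeta$. So assume that $\zeta|_W=0$.

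\smallskip\noindent\emph{Step 1: a square system.}
Choose linear coordinates such that $\zeta=\dd x+i\,\dd y$, and set $H=\ker\dd x\cap\ker\dd y$. Then $W+\overline W=F_\CC$ for a real invariant subspace $F\subset H$, and $\dim F\le4$. Set
\[
\g'=\{Y\in\g:Y(V)\subset F\},\qquad\mathfrak a=\{Y\in\g':Y|_H=0\}.
\]
By ellipticity, $Y\mapsto Y\partial_x$ is injective on $\mathfrak a$. If $F_0\subset F$ is its image, there is a linear map $J_0:F_0\to F$ with $Y\partial_y=J_0Y\partial_x$ on $\mathfrak a$. For any extension $J\in\End(F)$ of $J_0$, we can then find a linear map $c:\mathrm{Hom}(H,F)\to F$ such that
\begin{equation}\label{defc}
Y\partial_y=JY\partial_x+c(Y|_H),\qquad Y\in\g'.
\end{equation}
For $u\in\E_\zeta$ we have $\dd u\in\g'_\CC$, and therefore
\begin{equation}\label{square}
\partial_yu=J\partial_xu+c(\dd u|_H).
\end{equation}
The determinant $f$ of this square system kills $\E_\zeta$. On the span of $\dd x$ and $\dd y$ it is $f(\eta)=\det(\eta_y-\eta_xJ)$. Thus $i$ is an eigenvalue of $J$, and $f$ is transversal at $\zeta$ if this eigenvalue is simple.

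Since $J$ is real, the eigenvalue is simple unless $\dim F=4$ and the spectrum of $J$ is $i,i,-i,-i$. If $F_0\ne F$, we can avoid this by choosing $J$ with non-zero trace. We are left with the case
\[
n=6,\qquad F_0=F=H,\qquad(J^2+1)^2=0.
\]

\smallskip\noindent\emph{Step 2: reduction to a subalgebra of $\mathfrak{gl}(2,\CC)$.}
If $Y\in\g'$ and $Y'\in\mathfrak a$, then $YY'=[Y,Y']\in\mathfrak a$. Hence $Y|_F$ commutes with $J$. It follows from \eqref{defc} that, on the Lie algebra $\g'|_F$,
\begin{equation}\label{cocycle}
c([Y,Y'])=Yc(Y')-Y'c(Y).
\end{equation}
Let $F_\CC=F^+\oplus F^-$ be the splitting into the generalized eigenspaces of $J$ for $\pm i$, and put $\nu=(J-i)|_{F^+}$, so that $\nu^2=0$. For $v\in F^+$ the field $e^{x+yJ}v$ belongs to $\E_\zeta$. So $F^+\subset W$, and the elements of $F^-$ kill $\E_\zeta$ by Lemma~\ref{orth}.

Let $\kk\subset\mathfrak{gl}(F^+)$ consist of the elements of $\g'_\CC|_{F_\CC}$ that vanish on $F^-$. It commutes with $\nu$. The $F^+$-component of $c$ is a map $c^+:\kk\to F^+$ that satisfies \eqref{cocycle}. Write $u=u^++u^-$ for $u\in\E_\zeta$, and let $\dd'$ be the differential along $F^+$. By \eqref{square},
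\begin{equation}\label{reduced}
Lu^+=\nu\,\partial_xu^++c^+(\dd'u^+),\qquad\dd'u^+\in\kk,\qquad\text{where }L=\partial_y-i\partial_x.
\end{equation}
Moreover $\ker\sigma(\zeta)=\ker\nu\subset F^+$, so $u^+=0$ implies $u=0$. It is therefore enough to find operators that annihilate all the components $u^+$. Note that $L_a=L-\partial_a$ is transversal at $\zeta$ for every $a\in F^+$.

\smallskip\noindent\emph{Step 3: the possible subalgebras.}
If $c^+(Y)=Ya$ for some $a\in F^+$, then $L_au^+=\nu\partial_xu^+$, so $L_a^2u^+=0$ and (a) holds. This happens if $\kk=\mathfrak{sl}(F^+)$, by Whitehead's lemma. It also happens if $\kk$ has an invertible central element $Z$, with $a=Z^{-1}c^+(Z)$, by \eqref{cocycle}. We exclude these cases, and the case $\kk=0$. Given a basis $e_1,e_2$ of $F^+$, we write $u^+=u^1e_1+u^2e_2$ and $\partial_j=\partial_{e_j}$.

Assume first that $\nu=0$. If all the elements of $\kk$ are singular, they have a common kernel or a common image. This leaves three possibilities.
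\begin{itemize}
\item $\kk e_1=0$. Then $Lu^+=A\,\partial_2u^+$ for a constant matrix $A$. If $\lambda_1,\lambda_2$ are its eigenvalues, $(L-\lambda_1\partial_2)(L-\lambda_2\partial_2)u^+=0$.
\item $\kk F^+=\CC e_1$. Then $\dd'u^2=0$, $Lu^1=\partial_au^1$ and $Lu^2=\partial_{a'}u^1$ for some $a,a'\in F^+$. Hence $L_a^2u^+=0$.
\item $\kk$ contains an invertible element $Z$. By our exclusions, $\kk$ is solvable, is not abelian, and does not contain the identity. So it has dimension two. After rescaling $Z$, it has a basis $Z,N$ with $[Z,N]=N$, and we may assume that $Z=\mathrm{diag}(\lambda+1,\lambda)$, $Ne_1=0$, $Ne_2=e_1$. Set $a=Z^{-1}c^+(Z)$ and $\tilde c(Y)=c^+(Y)-Ya$. Then $\tilde c(Z)=0$, and \eqref{cocycle} gives $Z\tilde c(N)=\tilde c(N)$. Since $\lambda\ne0$, we get $\tilde c(N)=\beta e_2$. Thus $L_au^1=0$ and $L_au^2=\beta\partial_2u^1$, and again $L_a^2u^+=0$.
\end{itemize}
In each case (a) holds.

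Assume now that $\nu\ne0$. Then $\kk\subset\CC\,\mathrm{Id}+\CC\nu$ is abelian, and our exclusions leave only $\kk=\CC\nu$. Choose the basis so that $\nu e_2=e_1$, write $c^+(\nu)=\alpha e_1+\beta e_2$, and set $a=\alpha e_2$. If $\beta=0$, then $c^+(\nu)=\nu a$, a case already treated. If $\beta\ne0$, then \eqref{reduced} reads
\[
\partial_1u^+=0,\qquad\partial_2u^2=0,\qquad L_au^1=\partial_xu^2,\qquad L_au^2=\beta\,\partial_2u^1.
\]
These equations give $L_a\partial_2u^1=0$, hence $L_a^2u^2=0$ and $L_a^3u^1=0$. They also give $\partial_2^2u^1=0$. So $\E_\zeta$ is killed by $L_a^3$, $e_1$, $e_2^2$ and $F^-$. The common zero set of these polynomials is $\CC\zeta$, so by Lemma~\ref{duality} the set $\Xi$ coincides with $\CC\zeta$ near $\zeta$. Since $\ker\sigma(\zeta)=\CC e_1$, condition (b) holds.
\end{proof}

\section{On the strong unique continuation property}
The set of points where a symmetry is trivial to infinite order is closed. To prove the strong property, it is thus enough to show that the symmetry is trivial near each of these points. We do this in three situations, using the notation of Lemma~\ref{equationlemma} and coordinates in which $X_j(0)=\partial_j$.

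\subsection{Reductive groups and their generalization}
We use Aronszajn's theorem in its form for systems \cite{Aro}. Let $\Delta$ be a scalar second order elliptic operator with smooth real coefficients. If a smooth vector valued function $w$ satisfies $|\Delta w|\le C(|w|+|\dd w|)$ and vanishes to infinite order at a point, then $w=0$ near that point.

\begin{thm}\label{strong}
Assume that the largest ideal of $\g$ consisting of nilpotent matrices has finite type, for instance that $G$ is reductive. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $\g$ is elliptic;
\item every $G$-structure has the unique continuation property;
\item every $G$-structure has the strong unique continuation property.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{necessary}, we only have to deduce (iii) from (i). Take $q$ as in Proposition~\ref{harmonic}. The polynomials $r$ such that $rq\,\mathrm{Id}=R\sigma$ for some polynomial matrix $R$ form an ideal. By Lemma~\ref{duality}, this ideal has no zeros outside the origin. By the Nullstellensatz, it contains all monomials $r$ of some degree $d\ge1$. For each of them,
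\[
q(X)r(X)u=R(X)\sigma(X)u+Du,
\]
where $R(X)$ and $D$ have order at most $d+1$. By \eqref{main} and \eqref{quadratic}, the right side is bounded by a constant times $\sum_{|\beta|\le d+1}|\partial^\beta u|$. The same bound for $q(X)r(X)u$ is trivial when $\deg r<d$.

Let $w$ be the collection of the functions $r(X)u$, for all monomials $r$ of degree at most $d$. Then $|q(X)w|\le C(|w|+|\dd w|)$, and Aronszajn's theorem applies.
\end{proof}

\subsection{Real-analytic structures}
\begin{prop}\label{analytic}
If $\g$ is elliptic, then every real-analytic $G$-structure has the strong unique continuation property.
\end{prop}
\begin{proof}
Choose $X$ and the coordinates real-analytic. Then \eqref{Gfield} or \eqref{logeq} is a real-analytic first order system for $u$, and its linearization along $u$ has symbol $\sigma$ at the origin. Applying the operator $\sigma(\partial)^T$, we obtain a square real-analytic system of second order, elliptic along $u$ near the origin. Smooth solutions of such systems are real-analytic \cite{Mor}.
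\end{proof}

\subsection{Transitive structures}
\begin{prop}\label{transitive}
If $\g$ is elliptic and the values of the local $G$-fields span each tangent space, then $\PP$ has the strong unique continuation property.
\end{prop}
\begin{proof}
Let $K$ be a $G$-field that vanishes to infinite order at $p$. Take $G$-fields $Y_1,\dots,Y_n$ spanning $T_pM$, and let $\varphi^a_t$ be the flow of $Y=\sum a_iY_i$. On small coordinate balls around $p$, all $G$-fields $K'$ satisfy the interior elliptic estimate $\|K'\|_{H^1(B_{r-\delta})}\le C\delta^{-1}\|K'\|_{L^2(B_r)}$. The fields $(\operatorname{ad}Y)^kK$ are $G$-fields. Applying the estimate $k$ times with $\delta=r/2k$, and then interior regularity, we get
\[
\sup\nolimits_{B_{r/4}}|(\operatorname{ad}Y)^kK|\le(C'k)^k,\qquad k\ge1.
\]
So for small $a$ the map $t\mapsto((\varphi^a_t)^*K)(p)$ is real-analytic on $[0,1]$. All its derivatives at $0$ vanish, and hence $K(\varphi_1^a(p))=0$. The points $\varphi^a_1(p)$ fill a neighborhood of $p$.

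Now let $\Phi-\mathrm{id}$ vanish to infinite order at $p$. Applying the above to $\Phi^*Y_i-Y_i$, we see that $\Phi$ preserves each $Y_i$ near $p$. Thus $\Phi$ fixes $\varphi_1^a(p)$ for all small $a$.
\end{proof}

\section{Unique continuation up to dimension six}\label{sec:six}
We now assume that $\g$ is elliptic and that all its characteristic covectors are tame; the dimension is arbitrary. Let $u$ be a smooth solution of \eqref{main} near $0\in\R^n$ that vanishes for $x_n>0$. Replacing $G$ with a conjugate, we may assume that $X_j(0)=\partial_j$. We suppose that $0\in\supp u$, and we will reach a contradiction.

We use the standard semiclassical calculus \cite[Chapters~4 and~8]{Zwo}, with parameter $h\to0$. Norms are in $L^2$, and $\WF$ denotes the semiclassical wave front set. Let $y=y_h$ be a polynomially bounded family, microlocalized in a compact set $\mathcal K\subset T^*\R^n$, and let $T$ be a semiclassical operator with principal symbol $\tau$. Recall that
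\begin{equation}\label{garding}
\begin{aligned}
|\tau|<C\text{ on }\mathcal K\quad&\Longrightarrow\quad\|Ty\|\le C\|y\|+O(h^\infty),\\
\operatorname{Re}\tau>c\text{ on }\mathcal K\quad&\Longrightarrow\quad\operatorname{Re}(Ty,y)\ge c\|y\|^2-O(h^\infty).
\end{aligned}
\end{equation}

\subsection{The weight}
For $\Lambda\ge1$ set
\[
\phi(x)=x_n+\tfrac12\Lambda x_n^2-\tfrac12(x_1^2+\dots+x_{n-1}^2).
\]
We always fix $\Lambda$ before letting $h\to0$. The constants called $c$ and $C$ below are positive and independent of $\Lambda$, while those implicit in $O(h^k)$ may depend on it.

Let $\chi$ be a cut-off function equal to $1$ near $0$, and set $w=\chi u$. We take the support of $\chi$ so small that $\partial_n\phi\ge\frac12$ on it and $\phi<0$ on $\supp w\setminus\{0\}$. Since $\dd u(0)=0$, we can also require that the linear operator $\mathcal A=\sigma(X)-B-Q(\dd u,\dd\,\cdot)$ have injective symbol there at all non-zero real covectors. Define
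\[
\mu=\|e^{\phi/h}w\|,\qquad v=\mu^{-1}e^{\phi/h}w,\qquad\Sigma=\{\xi\in\R^n:\xi+i\,\dd x_n\in\Xi\}.
\]
Then $\|v\|=1$. The set $\Sigma$ is independent of $\Lambda$, and it is compact because $\Xi$ has no real points.

For a differential operator $D$ of order $d$, with principal symbol $\alpha(x,\zeta)$, write $D^\phi=(-ih)^de^{\phi/h}De^{-\phi/h}$. Its semiclassical principal symbol is $\alpha(x,\xi+i\,\dd\phi(x))$.

\begin{lemma}\label{quasimode}
The family $v$ is microlocalized in $\{0\}\times\Sigma$, and $(\sigma(X)-B)^\phi v=O(h^\infty)$ with all derivatives.
\end{lemma}
\begin{proof}
Since $0\in\supp u$ and $\phi(0)=0$, we have $\mu^{-1}=O(e^{\delta/h})$ for all $\delta>0$. Hence $\mu^{-1}e^{\phi/h}g=O(h^\infty)$, with all derivatives, for every smooth $g$ with compact support in $\supp w\setminus\{0\}$. It follows that $v=O(h^\infty)$ away from $0$, and that $\mathcal A^\phi v=O(h^\infty)$. Elliptic regularity gives the first statement, together with
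\[
\|e^{\phi/h}\partial^\beta w\|=\mu\,O(h^{-|\beta|})\quad\text{for all }\beta.
\]

For the second statement it remains to estimate $g=Q(\dd w,\dd w)$. Since $\partial_n\phi\ge\frac12$, an integration by parts gives $\|e^{\phi/h}g'\|\le2h\|e^{\phi/h}\partial_ng'\|$ for all smooth $g'$ supported in $\supp\chi$. Using this $k$ times, and then \eqref{quadratic}, we obtain
\[
\mu^{-1}\|e^{\phi/h}\partial^\alpha g\|=O\big(h^{k-(k+|\alpha|)/2-1}\big),
\]
and $k$ is arbitrary.
\end{proof}

Let us call an operator \emph{standard} if, in the region under consideration, its principal symbol is $\alpha(x,\xi+i\,\dd\phi(x))$, where $\alpha(x,\zeta)$ is smooth in $x$, holomorphic in $\zeta$ and independent of $\Lambda$. Products and microlocal inverses of standard operators are standard. If $T_1,T_2$ are scalar standard operators, associated with $\alpha_1,\alpha_2$, then the Poisson bracket formula shows that the principal symbol of $h^{-1}[T_1^*,T_2]$ at $x=0$ is
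\begin{equation}\label{bracket}
2\Lambda\,\overline{\partial_{\zeta_n}\alpha_1}\;\partial_{\zeta_n}\alpha_2+(\text{a term independent of }\Lambda).
\end{equation}

Fix $\xi_0\in\Sigma$, and set $\rho=(0,\xi_0)$ and $\zeta=\xi_0+i\,\dd x_n$. Suppose that a homogeneous polynomial $f$ kills $\E_\zeta$, and take $r,R$ as in Lemma~\ref{duality}. For any ordering used to define $f(X)$, the operator $r(X)f(X)-R(X)(\sigma(X)-B)$ has order less than $\deg(rf)$. Since $r(X)^\phi$ is elliptic at $\rho$, Lemma~\ref{quasimode} gives
\begin{equation}\label{scalar}
f(X)^\phi v=hTv+O(h^\infty)\quad\text{microlocally near }\rho,
\end{equation}
where $T$ is a standard matrix operator. Finally, if $f$ is transversal at $\zeta$, then $\partial_{\zeta_n}f(\zeta)\ne0$. Indeed, $\bar\zeta=\zeta-2i\,\dd x_n$, and $\dd f_\zeta(\zeta)=0$ by homogeneity.

\subsection{Double characteristics}
\begin{lemma}\label{double}
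Assume that $\zeta$ satisfies condition \emph{(a)} of Definition~\ref{tame}. Then $\xi_0$ has a neighborhood $\mathcal O$, independent of $\Lambda$, such that for large $\Lambda$ and all $\psi\in C_c^\infty(\mathcal O)$ with $0\le\psi\le1$,
\[
\limsup_{h\to0}\|\psi(hD)v\|\le C/\Lambda.
\]
\end{lemma}
\begin{proof}
Set $L_j=f_j(X)^\phi$ and $\Psi=\psi(hD)$. Choose $\mathcal O$ bounded and so small that $r$, $\partial_{\zeta_n}f_1$ and $\partial_{\zeta_n}f_2$ have no zeros on $\overline{\mathcal O}+i\,\dd x_n$. By \eqref{garding} and \eqref{bracket}, for large $\Lambda$ and $y$ microlocalized in $\{0\}\times\overline{\mathcal O}$,
\begin{equation}\label{carleman}
\|L_jy\|^2\ge([L_j^*,L_j]y,y)\ge c\Lambda h\|y\|^2-O(h^\infty).
\end{equation}
By \eqref{scalar},
\[
L_1\Psi L_2v=h\Psi Tv+[L_1,\Psi]L_2v+O(h^\infty).
\]
The right side is $O(h)$, so \eqref{carleman} gives $\Psi L_2v=O(h^{1/2})$. This also holds for a cut-off that equals $1$ near $\supp\psi$, and therefore $[L_1,\Psi]L_2v=O(h^{3/2})$. Since $T$ is standard, $\|\Psi Tv\|\le C$ for small $h$. A second use of \eqref{carleman} gives
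\[
\|\Psi L_2v\|\le C(h/\Lambda)^{1/2}+O(h).
\]
As $L_2\Psi v=\Psi L_2v+O(h)$, a third use gives $\|\Psi v\|\le C/\Lambda+O(h^{1/2})$.
\end{proof}

\subsection{Triple characteristics}
For a cube, iterating \eqref{carleman} gives only a lower bound of order $h^{3/2}$, which does not absorb the term $hT$. We will instead make that term scalar and include it in the commutator.

\begin{lemma}\label{triple}
The conclusion of Lemma~\ref{double} also holds under condition \emph{(b)}.
\end{lemma}
\begin{proof}
The line $\CC\zeta$ contains only one covector with imaginary part $\dd x_n$. So we can choose $\mathcal O$ with $\overline{\mathcal O}\cap\Sigma=\{\xi_0\}$.

Let $v^1$ be a component of $v$ corresponding to a coordinate that does not vanish on the line $\ker\sigma(\zeta)$. The other $n-1$ columns of $\sigma(\zeta)$ contain an invertible minor. Since $\sigma(X)^\phi v=O(h)$, inverting this minor gives $v=T'v^1+O(h)$ microlocally near $\rho$, with $T'$ standard. Substitute this into the right side of \eqref{scalar}, written for $f^3$. Set $L=f(X)^\phi$ and $y=\psi_0(hD)v^1$, where $\psi_0\in C_c^\infty(\mathcal O)$ equals $1$ near $\xi_0$. Since $\supp\dd\psi_0$ does not meet $\Sigma$, we obtain
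\[
(L^3-hS)y=O(h^2),\qquad\WF(y)\subset\{\rho\},
\]
for a \emph{scalar} standard operator $S$. It suffices to prove that $\|y\|\to0$ when $\Lambda$ is large.

Let $\gamma$ be the principal symbol of $h^{-1}[L^*,L]$ at $\rho$. By \eqref{bracket}, $c\Lambda\le\gamma\le C\Lambda$. Put
\[
a=(\gamma h)^{-1/2}L^*,\qquad b=\gamma^{-3/2}h^{-1/2}S,\qquad P=a^{*3}-b,
\]
so that $Py=O(h^{1/2})$. We have $[a,a^*]=1+T_0$, where the principal symbol of $T_0$ vanishes at $\rho$. By \eqref{bracket}, $[a,b]$ and $[b^*,b]$ are semiclassical operators whose principal symbols at $\rho$ are bounded by $C/\Lambda$.

By a word we mean a product of factors $a$ and $a^*$. Let $\mathcal N$ be the sum of the norms $\|\omega y\|$ over all words $\omega$ of length $0$, $1$ or $2$. Suppose that $\omega'$ is obtained from a word of length at most $4$ by inserting, in any position, a scalar operator with principal symbol $\tau$. Then
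\begin{equation}\label{words}
|(\omega'y,y)|\le\big(|\tau(\rho)|+o(1)\big)\mathcal N^2+O(h^\infty).
\end{equation}
Indeed, if there are at most two letters on each side of the inserted operator, this follows from \eqref{garding}. In general, we move the operator to such a position. Each commutator that arises is $h^{1/2}$ times an expression of the same kind with a shorter word, so we conclude by induction on the length.

Now use $aa^*=a^*a+1+T_0$ to move the factors $a$ to the right, and estimate the terms containing $T_0$ by \eqref{words}. Modulo $O(h^\infty)$, this gives
\begin{align*}
([a^3,a^{*3}]y,y)&=9\|a^2y\|^2+18\|ay\|^2+6\|y\|^2+o(1)\mathcal N^2,\\
\mathcal N^2&\le C\big(\|a^2y\|^2+\|ay\|^2+\|y\|^2\big)+o(1)\mathcal N^2.
\end{align*}
Finally,
\[
[P^*,P]=[a^3,a^{*3}]-[a^3,b]-[a^3,b]^*+[b^*,b],\qquad[a^3,b]=\sum_{j=0}^2a^j[a,b]a^{2-j}.
\]
By \eqref{words},
\[
\|Py\|^2\ge([P^*,P]y,y)\ge\big(c-C/\Lambda-o(1)\big)\mathcal N^2-O(h^\infty).
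\]
For large $\Lambda$ it follows that $\|y\|\le\mathcal N=O(h^{1/2})$.
\end{proof}

\subsection{The uniqueness theorem}
\begin{thm}\label{tamethm}
If $\g$ is elliptic and all its characteristic covectors are tame, then every $G$-structure has the unique continuation property.
\end{thm}
\begin{proof}
Consider a symmetry defined on a connected open set $U$, and let $\Omega$ be the largest open set on which it is trivial. If $\emptyset\ne\Omega\ne U$, there is an open coordinate ball in $\Omega$ whose boundary contains a point $p\in U\setminus\Omega$. Flatten the boundary near $p$. Lemma~\ref{equationlemma} then gives a solution $u$ of \eqref{main} that vanishes for $x_n>0$, with $0\in\supp u$.

Cover $\Sigma$ with finitely many of the neighborhoods given by Lemmas~\ref{double} and~\ref{triple}. Take subordinate functions $0\le\psi_j\le1$ whose sum is $1$ near $\Sigma$. These choices do not depend on $\Lambda$. By Lemma~\ref{quasimode},
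\[
1=\|v\|\le\limsup_{h\to0}\sum_j\|\psi_j(hD)v\|\le C/\Lambda
\]
for all large $\Lambda$, which is absurd.
\end{proof}

Together with Propositions~\ref{necessary} and~\ref{lowdim}, this gives the main result of the section.

\begin{thm}\label{six}
Let $G\subset\GL(n,\R)$ be a Lie subgroup, with $n\le6$. Every $G$-structure has the unique continuation property if and only if $\g$ is elliptic.\qed
\end{thm}

\subsection{An application to monodromy}
\begin{cor}
Let $\PP$ be a $G$-structure on a connected manifold $M$, with $\g$ elliptic. Assume that $\dim M\le6$, or that $\n$ has finite type, or that $\PP$ is real-analytic or transitive.
\begin{enumerate}[(i)]
\item Two isomorphisms from $\PP$ to another $G$-structure that agree on a non-empty open set are equal.
\item If $M$ is simply connected, a germ of $G$-field that can be transported along every path, in the sense of \cite[Definition~2.1]{HJP}, extends to a unique global $G$-field.
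\item If $M$ is simply connected and the space of germs of $G$-fields has the same finite dimension at all points, then every such germ extends to a unique global $G$-field.
\end{enumerate}
\end{cor}
\begin{proof}
In all cases $\PP$ has the unique continuation property. This gives (i), and (ii) is then \cite[Proposition~2.4]{HJP}. In (iii), the $G$-fields on a connected open set inject into the space of germs at any of its points. So the sheaf is admissible and regular in the sense of \cite{HJP}, and \cite[Theorem~3.8]{HJP} applies.
\end{proof}

\section{A counterexample in dimension seven}\label{sec:seven}
We now show that the bound on the dimension in Theorem~\ref{six} is optimal.

\subsection{Linear systems as $G$-structures}
Let $A_0=1,A_1,\dots,A_{l-1}$ be real $m\times m$ matrices such that $A(\xi)=\sum\xi_jA_j$ is invertible for all $\xi\in\R^l\setminus\{0\}$. Consider the closed abelian subgroup
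\[
G_A=\left\{\begin{pmatrix}1&0\\Y&1\end{pmatrix}:Y\in\mathrm{Hom}(\R^l,\R^m),\ \sum_jA_jYe_j=0\right\}
\]
of $\GL(l+m,\R)$. Its Lie algebra is elliptic, because for $Y=z\otimes\xi$ the defining condition is $A(\xi)z=0$.

\begin{lemma}\label{realize}
Let $X_0,\dots,X_{l-1}$ be a global frame on a manifold $M_0$, with dual coframe $\theta$, and let $E:M_0\to\GL(m,\R)$ and $B:M_0\to\End(\R^m)$ be smooth. Endow $M_0\times\R^m$ with the $G_A$-structure generated by the coframe $(\theta,\ E\,\dd z+(Bz)\theta^0)$. For $u:M_0\to\R^m$, the field $K=\sum u^i\partial_{z^i}$ is a $G_A$-field if and only if
\begin{equation}\label{system}
\sum_jA_jE\,X_ju+Bu=0.
\end{equation}
If $B=0$, the structure and the field descend to $M_0\times\mathbb T^m$.
\end{lemma}
\begin{proof}
The Lie derivative of the coframe along $K$ is $(0,\ E\,\dd u+(Bu)\theta^0)$. Now use \eqref{Gfield}.
\end{proof}

\begin{rem}
The conclusion of Theorem~\ref{six} cannot be replaced with the strong property. Alinhac \cite{Ali} proved the following: if the principal symbol of an operator $P$ in the plane has two simple non-real roots that are not conjugate, then there are smooth functions $a,w$ near $0$ such that $Pw=aw$, $0\in\supp w$, and $w$ vanishes to infinite order at $0$. Take $P=(\partial_t-i\partial_x)(\partial_t-2i\partial_x)$. Then $u=((\partial_t-2i\partial_x)w,\,w)$ solves a system \eqref{system} with $l=2$ and $m=4$.
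\end{rem}

From now on $B=0$. The matrix $E$ will be used to absorb errors, as follows. Given $u$, set $r=\sum A_jX_ju$. Where $X_1u\ne0$, define $\alpha=\langle X_1u,\cdot\,\rangle$ and $\xi_j=\alpha(X_ju)$. Then $\xi_1=|X_1u|^2\neq0$, and \eqref{system} holds with
\begin{equation}\label{correction}
E=1-\big(A(\xi)^{-1}r\big)\otimes\alpha,\qquad|E-1|\le C|r|/|X_1u|.
\end{equation}
If $X_1u\neq0$ on $\supp r$, this matrix extends smoothly by $1$. It does not change when $u$ is multiplied by a non-zero constant.

\subsection{Oscillating solutions in a Heisenberg frame}
Take $l=3$ and $\R^m=\R^4=\CC^2$. Set
\[
N=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad\jmath=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
\[
A_1z=iz+\tfrac i2Nz,\qquad A_2z=\jmath\bar z+\tfrac i2N^Tz.
\]
The vectors $z$, $iz$, $\jmath\bar z$ are orthogonal and have the same length. Hence $|A(\xi)z|\ge\frac12|\xi||z|$, as required. On $\R\times(\R/2\pi\mathbb Z)^2$, with coordinates $(t,x,y)$, consider the frame
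\begin{equation}\label{heisenberg}
X_0=\partial_t,\qquad X_1=\partial_x,\qquad X_2=\partial_y-t\,\partial_x.
\end{equation}
The point of these choices is that the double eigenvalues of $A_1$ split by an amount of order $\sqrt s$ in $A_1+sA_2$, while the frame makes $s$ vary with $t$.

For large integers $k$ set
\[
t_k=k^{-1/2},\qquad\delta_k=t_k-t_{k+1}\sim\tfrac12k^{-3/2},\qquad J_k=[t_k-\tfrac14\delta_k,\ t_k+\tfrac14\delta_k].
\]
Let $I_k$ be the convex hull of $J_{k+1}\cup J_k$, so that $I_k\cap I_{k-1}=J_k$. Let $n_k$ be an integer nearest to $k^3(t_k+\delta_k)$, and put
\[
\vartheta_k=k^3x+n_ky,\qquad s_k(t)=k^{-3}X_2\vartheta_k=t_k+\delta_k-t+O(k^{-3}).
\]
On $I_k$ we have $\frac12\delta_k\le s_k\le3\delta_k$.

\begin{lemma}\label{modes}
For large $k$ there are a solution $u_k$ of $\sum A_jX_ju_k=0$ on $I_k\times\mathbb T^2$ and a positive function $\rho_k$ on $I_k$ such that
\[
(\log\rho_k)'=k^3\big(1+\tfrac12\sqrt{s_k}\big)+O(k^{3/2}),
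\]
\[
|X_1u_k|\ge\tfrac18k^3\rho_k,\qquad|\partial^\beta u_k|\le C_\beta k^{3|\beta|}\rho_k\quad\text{for all }\beta.
\]
\end{lemma}
\begin{proof}
Drop the index $k$ from $\vartheta$, $s$ and $\delta$, and let $u_k=e^{i\vartheta}p(t)+e^{-i\vartheta}\overline{q(t)}$, with $p,q\in\CC^2$. The equation becomes
\begin{equation}\label{ode}
p'=k^3(Dp-is\jmath q),\qquad q'=-k^3(Dq+is\jmath p),
\end{equation}
where $D=1+\frac12(N+sN^T)$. Set $p_\pm=p_1\pm p_2/\sqrt s$. Take the solution with $p_+=1$, $p_-=0$ and $q=0$ at the left endpoint of $I_k$. We claim that on all of $I_k$
\begin{equation}\label{cone}
|p_-|\le\tfrac12|p_+|,\qquad|q|\le\sqrt\delta\,|p_+|.
\end{equation}

As long as \eqref{cone} holds, we have
\begin{align*}
p_\pm'&=k^3\big(1\pm\tfrac12\sqrt s\big)p_\pm\pm\frac{p_+-p_-}{4s}+O\big(k^3\sqrt\delta\,|q|\big)\\
&=k^3\big(1\pm\tfrac12\sqrt s\big)p_\pm+O\big(k^{3/2}|p_+|\big),\\
\operatorname{Re}\langle q',q\rangle&\le-\tfrac12k^3|q|^2+Ck^3\delta\,|p_+||q|.
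\end{align*}
In particular, $|p_+|$ increases. Note that $k^3\sqrt s$ has order $k^{9/4}$. So, for large $k$, the ratio $|p_-|/|p_+|$ has negative derivative when it equals $\frac12$, and $|q|/|p_+|$ has negative derivative when it equals $\sqrt\delta$. This proves \eqref{cone}.

Put $\rho_k=|p_+|$. The formula for $(\log\rho_k)'$ has just been obtained. By \eqref{cone}, $|p_1|\ge\frac14\rho_k$ and $|p|+|q|\le C\rho_k$. Hence $|X_1u_k|\ge k^3(|p|-|q|)\ge\frac18k^3\rho_k$. The bounds on the derivatives follow by differentiating \eqref{ode}.
\end{proof}

\subsection{Gluing}
\begin{prop}\label{halfspace}
For large $k_0$ and $T=t_{k_0}$, there are smooth maps $u$ and $E$ on $(-\infty,T]\times\mathbb T^2$, with values in $\R^4$ and $\GL(4,\R)$, that satisfy \eqref{system} for the frame \eqref{heisenberg}. Moreover, $u=0$ and $E=1$ for $t\le0$, while $u=u_{k_0}$ and $E=1$ near $t=T$.
\end{prop}
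\begin{proof}
Multiply the pairs $(u_k,\rho_k)$, $k>k_0$, by positive constants so that $\rho_k(t_k)=\rho_{k-1}(t_k)$. On $J_k$ we have $s_k\le(\frac54+o(1))\delta_k$ and $s_{k-1}\ge(\frac74-o(1))\delta_k$. By Lemma~\ref{modes}, on $J_k$,
\[
\Big(\log\frac{\rho_{k-1}}{\rho_k}\Big)'=\tfrac12k^3\big(\sqrt{s_{k-1}}-\sqrt{s_k}\big)+O(k^2)\ge ck^{9/4}.
\]
Hence, for $t\in J_k$ and with a smaller $c>0$,
\begin{equation}\label{gap}
\begin{aligned}
\rho_k&\le e^{-ck^{3/4}}\rho_{k-1}&&\text{if }t\ge t_k+\tfrac18\delta_k,\\
\rho_{k-1}&\le e^{-ck^{3/4}}\rho_k&&\text{if }t\le t_k-\tfrac18\delta_k.
\end{aligned}
\end{equation}
Choose functions $\chi_k(t)$ supported in the interior of $I_k$, equal to $1$ on $[t_{k+1}-\frac18\delta_{k+1},\,t_k+\frac18\delta_k]$, and with $\chi_k^{(j)}=O(\delta_k^{-j})$. For $t\le T$ define
\[
u=\sum_{k\ge k_0}\chi_ku_k.
\]
By Lemma~\ref{modes}, $\rho_k(t_k)\le e^{-ck^{3/2}}\rho_{k-1}(t_{k-1})$. Also $\rho_k\le\rho_{k-1}(t_{k-1})$ on $I_k$. So the supremum of $\rho_k$ decays faster than any power of $k$, and $u$ is smooth across $t=0$.

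The error $r=\sum A_jX_ju=\sum\chi_k'u_k$ is supported in the regions appearing in \eqref{gap}, with $k>k_0$. In each of them the larger of the two terms of $u$ is not cut off. If $\rho=\max(\rho_k,\rho_{k-1})$, we have there
\[
|X_1u|\ge c\rho,\qquad|\partial^\beta u|\le C_\beta k^{3|\beta|}\rho,\qquad|\partial^\beta r|\le C_\beta k^{3|\beta|+3}e^{-ck^{3/4}}\rho.
\]
Define $E$ by \eqref{correction}. To estimate it at a point, we may divide $u$ by the value of $\rho$ at that point. We find that each derivative of $E-1$ is bounded on $J_k\times\mathbb T^2$ by a power of $k$ times $e^{-ck^{3/4}}$. Therefore $E$ extends smoothly by $1$ to $t\le0$, and it is invertible if $k_0$ is large.
\end{proof}

\begin{thm}\label{seven}
For every $n\ge7$ there are a closed subgroup $G\cong\R^8$ of $\GL(n,\R)$ with elliptic Lie algebra, a smooth $G$-structure on $\mathbb T^n$, and a non-zero global $G$-field that vanishes on a non-empty open set. Its flow is a non-trivial group of automorphisms that fixes this open set pointwise.
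\end{thm}
\begin{proof}
Take $u$ and $E$ from Proposition~\ref{halfspace}, with $T<\frac12$. Extend them to $t>T$ by the reflection $t\mapsto2T-t$, and use there the frame
\[
X_0=\partial_t,\qquad X_1=-\partial_x,\qquad X_2=-\partial_y+(2T-t)\partial_x.
\]
Then \eqref{system} holds for $t\ne T$. Choose $\eta>0$ such that, for $|t-T|\le\eta$, we have $E=1$ and $u$ has the form $a(t)\cos\vartheta_{k_0}+b(t)\sin\vartheta_{k_0}$. On this set $u$ is Lipschitz and $X_1u\ne0$.

We have to smooth the data at $t=T$. The two pairs $(X_1,X_2)$ induce the same orientation on $\mathbb T^2$. So, for $0<\varepsilon<\eta/2$, we can join them smoothly inside $|t-T|<\varepsilon$ through translation invariant frames of $\mathbb T^2$, bounded independently of $\varepsilon$. For functions of the form above, $\sum A_jX_ju=0$ is a linear ordinary differential equation for $(a,b)$, with coefficients bounded independently of $\varepsilon$. Let $u^\varepsilon$ be the solution on $[T-\eta,T+\eta]$ that agrees with $u$ for $t\le T-\varepsilon$.

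At $t=T+\varepsilon$ we have $u^\varepsilon-u=O(\varepsilon)$, and from then on the two functions solve the same equation. Hence $u^\varepsilon-u=O(\varepsilon)$ in $C^1$ on $[T+\eta/2,T+\eta]\times\mathbb T^2$. On this set we pass from $u^\varepsilon$ to $u$ with a fixed cut-off function. The resulting error is $O(\varepsilon)$, and for small $\varepsilon$ it is absorbed by an invertible matrix \eqref{correction}.

We now have a smooth non-zero solution of \eqref{system} on $\R\times\mathbb T^2$, with $u=0$ and $E=1$ for $t\notin[0,2T]$. The frames at the two ends have the same orientation, so they can be joined to give a frame on $(\R/\mathbb Z)\times\mathbb T^2$. Lemma~\ref{realize} proves the theorem for $n=7$, with $G=G_A$. For $n>7$, take the product with $\mathbb T^{n-7}$, endowed with its standard frame, and let $G=G_A\times\{1\}$.
\end{proof}

\end{document}
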